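\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{mainteo}{Theorem \ref{maxvol}}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem*{cng}{The Maximum Volume Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}^3}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rect}{\overline{\Gamma}}

\title{A short proof of the maximum volume theorem\\ for hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Belletti: the volumes of the proper hyperbolic polyhedra with a given $1$-skeleton, with arbitrary dihedral angles and with real, ideal or hyperideal vertices, have as their supremum the volume of the rectification.

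The reflections in the faces and in the vertices of a polyhedron define a representation of the reflection group of the truncated rectification. Thurston's smearing argument, which we include in full, then compares the two volumes directly. No rigidity theorem, Schl\"afli formula or analysis of degenerations is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The problem of maximizing the volume of a hyperbolic polyhedron with given combinatorics arises in quantum topology. Belletti \cite{conj} attached invariants $TV_r(\Gamma)$ of Turaev--Viro type to a graph $\Gamma\subseteq S^3$, and made a prediction about their growth, which we recall in the form given in \cite{belletti}.

\begin{cng}
If $\Gamma$ is planar and $3$-connected, then as $r\to\infty$ through odd integers, $\frac{\pi}{r}\log TV_r(\Gamma)$ tends to the supremum of the volumes of the proper generalized hyperbolic polyhedra with $1$-skeleton $\Gamma$.
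\end{cng}

In \cite[Theorem 4.2]{belletti} he computed this supremum. Our purpose is to give a simpler proof of his result.

\begin{mainteo}[Belletti]
Let $\Gamma$ be a $3$-connected planar graph, let $\rect$ be its rectification, and let $\mathcal{P}_\Gamma$ be the set of proper generalized hyperbolic polyhedra with $1$-skeleton $\Gamma$. Then
\[
\sup_{P\in\mathcal{P}_\Gamma}\vol(P)=\vol\left(\rect\right).
\]
\end{mainteo}

The terms are explained in Definition \ref{dfn:poly}. The right-hand side is the volume of an ideal right-angled polyhedron $R$, which has one face for each face of $\Gamma$ and one for each vertex of $\Gamma$.

The proof rests on one observation. Suppose that $P\in\mathcal{P}_\Gamma$ has no ideal vertices. To a face of $P$ attach the reflection in its plane, to a hyperideal vertex the reflection in its polar plane, and to a real vertex the \emph{point reflection} centered at that vertex. All these involutions reverse the orientation of $\h$, and the involution of a vertex commutes with those of the faces through it. These are exactly the defining relations of the reflection group of $R$. The resulting representation has an equivariant map that sends $R$ onto the truncation of $P$ with degree one, and averaging over the positions of a large tetrahedron gives $\vol(P)\leq\vol(R)$.

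The case of the tetrahedron is due to Ushijima \cite[Theorem 4.2]{ushi}. Egorov and Vesnin \cite{egves} have used the general theorem to bound the volume of a polyhedron in terms of its number of edges. The only earlier proof of the general theorem that we know is Belletti's, which deforms $P$ and follows its degenerations. The averaging argument that we use instead belongs to Gromov and Thurston \cite[Chapter 6]{thurston}; Subsection \ref{sec:related} gives more precise credits.

Section \ref{sec:poly} fixes the terminology and describes truncations. Section \ref{sec:background} collects the tools: the reflection group of $R$, a semicontinuity property of the volume, and the averaging argument. Section \ref{sec:maxvol} contains the proof of Theorem \ref{maxvol}.

\section{Generalized hyperbolic polyhedra}\label{sec:poly}

We work in the projective model, where $\h$ is the open unit ball of $\R^3$. The Euclidean scalar product and norm are written $x\cdot y$ and $|x|$. The \emph{polar plane} and the \emph{polar half-space} of a point $v$ with $|v|>1$ are
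\[
\Pi_v=\{x\in\R^3: v\cdot x=1\},\qquad H_v=\{x\in\R^3: v\cdot x\leq 1\}.
\]
A line or plane that passes through $v$ and meets $\h$ is orthogonal to $\Pi_v$ in the hyperbolic metric. By a \emph{polyhedron} we mean a compact convex polyhedron in $\R^3$ with non-empty interior. The following notions are those of \cite{belletti}.

\begin{dfn}\label{dfn:poly}
Let $P$ be a polyhedron.
\begin{itemize}
\item A vertex $v$ is \emph{real}, \emph{ideal} or \emph{hyperideal} according as $|v|<1$, $|v|=1$ or $|v|>1$.
\item $P$ is a \emph{generalized hyperbolic polyhedron} if all its edges meet $\h$. It is called \emph{proper} if, in addition, $v\cdot u<1$ for every hyperideal vertex $v$ and every real vertex $u$.
\item $P$ is a \emph{rectification} of its $1$-skeleton if all its edges are tangent to $\partial\h$.
\item The \emph{truncation} $P^0$ is the intersection of $P$ with the half-spaces $H_v$ of all its hyperideal vertices, and $\vol(P)$ is the hyperbolic volume of $P^0\cap\h$.
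\end{itemize}
\end{dfn}

All vertices of a rectification are hyperideal, because the edges at an ideal vertex would have to lie in a single tangent plane.

\begin{oss}\label{oss:whitney}
By Whitney's theorem \cite{whitney}, the $1$-skeleton of a polyhedron determines which of its cycles bound faces. We can therefore use the same labels $v,e,f$ for corresponding vertices, edges and faces of two polyhedra with $1$-skeleton $\Gamma$.
\end{oss}

The next lemma says that the truncation has the expected shape. This is well known (compare \cite{bonbao,belletti}); we check it for completeness.

\begin{lem}\label{lem:trunc}
Let $P$ be a proper polyhedron or a rectification.
\begin{enumerate}[label=(\roman*)]
\item If $v$ is a hyperideal vertex, then $v\cdot u<1$ for every vertex $u\neq v$.
\item If $v$ is a hyperideal endpoint of an edge $e$, then $e$ meets $\Pi_v$ in a single point $p_{v,e}$. This point lies in $\h$ if $P$ is proper, and is the point of tangency of $e$ if $P$ is a rectification.
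\item Put $p_{v,e}=v$ when $v$ is a real or ideal endpoint of $e$. Then $P^0$ is a polyhedron whose vertices are the points $p_{v,e}$. Its faces are the polygons
\[
P^0_f=\mathrm{conv}\{p_{v,e}: v\in e\subseteq f\}\subseteq f,\qquad
P^0_v=\mathrm{conv}\{p_{v,e}: e\ni v\}\subseteq \Pi_v,
\]
where $f$ is a face and $v$ a hyperideal vertex of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e=[v,u]$ be an edge with $v$ hyperideal. If $u$ is real, then $v\cdot u<1$ by properness. If $|u|\geq1$, then again $v\cdot u<1$, since otherwise every point of $e$ other than $u$ would have norm greater than $1$. So $\Pi_v$ crosses every edge at $v$ in an interior point, and $C_v=P\cap\{x:v\cdot x\geq1\}$ is the pyramid with apex $v$ and base $P^0_v$. Each point of $C_v$ is a convex combination of vertices of $P$ in which $v$ has positive weight. Hence $C_v$ misses all other vertices, and all edges not containing $v$. This proves (i).

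Write $p=p_{v,e}$. For a point $x=tv+(1-t)p$ on the line of $e$ we have
\[
|x|^2-1=t^2\left(|v|^2-1\right)+(1-t)^2\left(|p|^2-1\right).
\]
If the line meets $\h$, this forces $|p|<1$. If the line is tangent to $\partial\h$, then $|p|\geq1$, so the point of tangency has $t=0$. This proves (ii).

Now let $w\neq v$ be another hyperideal vertex. If $w\notin e$, then $w\cdot p<1$ because $C_w$ misses $e$. If $e=[v,w]$, choose $y=tv+(1-t)w$ with $0<t<1$ and $|y|\leq1$. Then $t+(1-t)\,w\cdot p=y\cdot p\leq|p|\leq 1$, so $w\cdot p\leq1$, with equality only if $P$ is a rectification. Since also $w\cdot v<1$, the pyramids $C_v$ and $C_w$ are disjoint, except that in a rectification the pyramids at the two ends of an edge share its point of tangency. Thus $P^0$ is obtained from $P$ by slicing off non-overlapping pyramids, which gives (iii).
\end{proof}

\section{The rectification and the volume function}\label{sec:background}

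\subsection{The rectification and its reflection group}\label{sec:rect}

The right-hand side of Theorem \ref{maxvol} is well defined because of the following form of the Koebe--Andreev--Thurston theorem; see \cite{brisch} and \cite[Theorem 1]{springborn}. We use it for no other purpose.

\begin{teo}\label{teo:koebe}
Every $3$-connected planar graph $\Gamma$ has a rectification $\rect$. It is unique up to projective transformations preserving the unit sphere.
\end{teo}

From now on $R$ is the truncation of $\rect$; we use the same letter for its intersection with $\h$. By Lemma \ref{lem:trunc}, the vertices of $R$ are the points of tangency $m_e\in\partial\h$ of the edges $e$, so $R$ is an ideal polyhedron, of finite volume $\vol(R)=\vol\left(\rect\right)$. It has a face $R_v$ for each vertex $v$ and a face $R_f$ for each face $f$ of $\rect$, and its edges are the segments $R_v\cap R_f$ with $v\in f$. All its dihedral angles are right, because the plane of such a face $f$ passes through $v$. If $e=[v,w]=f\cap f'$, the faces around $m_e$ are $R_v,R_f,R_w,R_{f'}$.

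Let $G$ be the full isometry group of $\h$. Let $s_v,s_f\in G$ be the reflections in $R_v,R_f$, and let $W$ be the group they generate. Poincar\'e's theorem on reflection groups (see \cite{vinberg} or \cite[Chapter 5]{vinshv}) reads as follows for $R$.

\begin{teo}\label{teo:poincare}
The group $W$ is discrete, and is presented by the generators $s_v,s_f$ and the relations
\begin{equation}\label{eq:relations}
s_v^2=s_f^2=1\quad\text{for all }v,f,\qquad\quad s_vs_f=s_fs_v\quad\text{for }v\in f.
\end{equation}
The polyhedra $\gamma R$, for $\gamma\in W$, form a locally finite tiling of $\h$. Every orbit meets $R$ exactly once, and the stabilizer of $x\in R$ is generated by the reflections in the faces of $R$ that contain $x$.
\end{teo}

\subsection{Homotheties and volume}

One application of Fatou's lemma will both remove ideal vertices and show that the upper bound is sharp.

\begin{lem}\label{lem:shrink}
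Let $P$ be a proper polyhedron or a rectification. For $\lambda<1$ close to $1$, the polyhedron $\lambda P=\{\lambda x:x\in P\}$ is proper and has no ideal vertices. Moreover
\[
\vol(P)\leq\liminf_{\lambda\to1^-}\vol(\lambda P).
\]
\end{lem}

\begin{proof}
Every edge of $P$ meets the closed unit ball, so every edge of $\lambda P$ meets $\h$. For $\lambda$ close to $1$ the hyperideal vertices stay hyperideal, and all other vertices of $\lambda P$ are real. Properness follows from Lemma \ref{lem:trunc}(i). An interior point $x$ of $P^0$ lies in $\lambda P$ for $\lambda$ close to $1$, and satisfies $(\lambda v)\cdot x<1$ for every hyperideal vertex $v$. So it lies in $(\lambda P)^0$ for all $\lambda$ close to $1$, and Fatou's lemma gives the inequality.
\end{proof}

\subsection{Smearing and volume}\label{sec:smear}

Let $\omega$ be the volume form of $\h$, and define $\eps\colon G\to\{\pm1\}$ by $g^*\omega=\eps(g)\omega$.

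\begin{dfn}\label{dfn:adm}
A locally Lipschitz map $\phi\colon\h\to\h$ is \emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item there is a homomorphism $\rho\colon W\to G$ such that $\phi\circ\gamma=\rho(\gamma)\circ\phi$ and $\eps(\rho(\gamma))=\eps(\gamma)$ for all $\gamma\in W$;
\item each vertex $m_e$ of $R$ is the center of a horoball $B_e$ whose image under $\phi$ lies in a geodesic.
\end{enumerate}
\end{dfn}

The following is a case of the classical volume inequality for representations. Condition (b) removes the usual difficulties at the cusps, so that the complete proof is short.

\begin{prop}\label{prop:smear}
Every admissible map $\phi$ satisfies $\left|\int_R\phi^*\omega\right|\leq\vol(R)$.
\end{prop}

\begin{proof}
Write $\phi^*\omega=J\omega$ almost everywhere. The function $J$ is locally bounded, is $W$-invariant by (a), and vanishes on the horoballs $B_e$ by (b). The part of $R$ outside these horoballs is relatively compact, so $J$ is bounded.

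The Haar measure of $G$ is bi-invariant. Normalize it so that $g\mapsto gx$ pushes it forward to the hyperbolic volume for one, hence every, $x\in\h$. It induces a right-invariant measure $\mu$ on $X=W\backslash G$. Up to a null set, $\{g:gx\in R\}$ is a fundamental domain for $W$ in $G$. Therefore
\begin{equation}\label{eq:haar}
\mu(X)=\vol(R),\qquad \int_XJ(gx)\,d\mu(g)=\int_R\phi^*\omega\quad\text{for all }x\in\h.
\end{equation}

For a Lipschitz singular simplex $c\colon\Delta^k\to\h$, let $\str(c)$ be the straight simplex with the same vertices, and let $h_c\colon[0,1]\times\Delta^k\to\h$ be the straight homotopy from $\str(c)$ to $c$. Both are defined by taking convex combinations in the hyperboloid model and projecting radially to the hyperboloid, so they commute with isometries and with restriction to faces. For $k=2$ put $b(c)=\int h_c^*\omega$. For $k=3$, Stokes' theorem applied to the Lipschitz map $h_c$ gives
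\[
\int_c\omega-\int_{\str(c)}\omega=\sum_{i=0}^3(-1)^i\,b(\partial_ic).
\]
Fix a non-degenerate, positively oriented straight simplex $\sigma\colon\Delta^3\to\h$. For $g\in G$, take $c=\phi\circ g\circ\sigma$ and multiply by $\eps(g)$:
\begin{equation}\label{eq:stokes}
\int_\sigma (J\circ g)\,\omega-\eps(g)\int_{\str(\phi\circ g\circ\sigma)}\omega=\sum_{i=0}^3(-1)^i\beta_i(g),
\end{equation}
where $\beta_i(g)=\eps(g)\,b(\phi\circ g\circ\partial_i\sigma)$. Every term is a Borel function of $g$. By (a) it is unchanged when $g$ is replaced with $\gamma g$ for $\gamma\in W$, so it is a function on $X$.

Each $\beta_i$ is bounded. Indeed, it is bounded on compact subsets of $G$, because $\phi$ is locally Lipschitz. It vanishes when $g\sigma$ lies in some $B_e$, because the homotopy then takes place in a geodesic. Finally, if $x_0$ is a vertex of $\sigma$, then $g\sigma$ does lie in some $B_e$ for all $g$ outside a compact subset of $\{g:gx_0\in R\}$.

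Each $\beta_i$ has integral zero over $X$. Indeed, the reflection $\tau_i$ in the plane of $\partial_i\sigma$ fixes that face pointwise, so $\beta_i(g\tau_i)=-\beta_i(g)$, while $\mu$ is right-invariant.

Integrating \eqref{eq:stokes} over $X$, and using Fubini's theorem and \eqref{eq:haar}, we obtain
\begin{equation}\label{eq:average}
\vol(\sigma)\int_R\phi^*\omega=\int_X\eps(g)\left(\int_{\str(\phi\circ g\circ\sigma)}\omega\right)d\mu(g).
\end{equation}
Let $v_3$ be the supremum of the volumes of compact geodesic tetrahedra in $\h$, which is finite \cite[Chapter 6]{thurston}. The right-hand side of \eqref{eq:average} has absolute value at most $v_3\vol(R)$. Letting $\vol(\sigma)$ tend to $v_3$ proves the proposition.
\end{proof}

\section{The maximum volume theorem}\label{sec:maxvol}

\subsection{Related results}\label{sec:related}

We first explain how our argument relates to earlier ones.

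\textbf{The proof by deformation.}

Belletti \cite{belletti} decreases the dihedral angles of $P$, which increases the volume by the Schl\"afli formula. (For non-obtuse polyhedra, volume bounds had been obtained in a similar way by Atkinson \cite{atkinson}.) The deformation exists by the local rigidity theorem of Montcouquiol \cite{mont} and Weiss \cite{weiss}. It can stop because edges or faces collapse, or because a vertex reaches $\partial\h$ or a truncation plane; each of these events has to be analyzed before it can be restarted. The proof ends with the Bao--Bonahon classification of hyperideal polyhedra \cite{bonbao}, and with a comparison between the rectifications of $\Gamma$ and of the collapsed graph. None of these steps is needed here. From \cite{belletti} we keep the definitions, the description of $R$, and the idea of perturbing a polyhedron by a homothety.

\textbf{Volumes of representations.}

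We claim no novelty for Proposition \ref{prop:smear}. Its proof is the straightening and smearing argument of Gromov and Thurston \cite[Chapter 6]{thurston}. General volume inequalities for representations, with their equality cases, were established by Dunfield \cite{dunfield}, Francaviglia \cite{franc}, Francaviglia and Klaff \cite{frankl}, and Bucher, Burger and Iozzi \cite{bbi}. Our way of averaging over the full isometry group, with a reflection cancelling the boundary terms, follows \cite{thurston,bbi}; a version of \eqref{eq:average} for ideal simplices is proved in \cite{bbi}.

\textbf{Tetrahedra and ideal octahedra.}

When $\Gamma$ is the tetrahedral graph, $R$ is the regular ideal octahedron. Costantino \cite{costantino} glues truncated hyperideal tetrahedra to describe deformations of hyperbolic manifolds built from such octahedra. Doyle and Leibon \cite{doylei} and Mohanty \cite{mohanty} compute the volume of a tetrahedron by means of ideal octahedra. These are the closest antecedents of Proposition \ref{prop:map} below that we know. To our knowledge, the use of point reflections to treat real and hyperideal vertices alike, and the resulting proof of Theorem \ref{maxvol}, are new.

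\subsection{Proof of the maximum volume theorem}

\begin{teo}[Belletti]\label{maxvol}
Let $\Gamma$ be a $3$-connected planar graph, and let $\mathcal{P}_\Gamma$ be the set of proper polyhedra with $1$-skeleton $\Gamma$. Then
\[
\sup_{P\in\mathcal{P}_\Gamma}\vol(P)=\vol\left(\rect\right).
\]
\end{teo}

The one remaining ingredient is the following construction, carried out in Subsection \ref{sec:map}.

\begin{prop}\label{prop:map}
If $P\in\mathcal{P}_\Gamma$ has no ideal vertices, there is an admissible map $\phi$ with $\left|\int_R\phi^*\omega\right|=\vol(P)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{maxvol}]
Let $P\in\mathcal{P}_\Gamma$. By Lemma \ref{lem:shrink}, for $\lambda<1$ close to $1$ the polyhedron $\lambda P$ belongs to $\mathcal{P}_\Gamma$ and has no ideal vertices. Propositions \ref{prop:map} and \ref{prop:smear} give $\vol(\lambda P)\leq\vol(R)$, and therefore
\[
\vol(P)\leq\liminf_{\lambda\to1^-}\vol(\lambda P)\leq\vol(R)=\vol\left(\rect\right).
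\]
Conversely, the same lemma shows that $\lambda\rect\in\mathcal{P}_\Gamma$ for $\lambda<1$ close to $1$, and that
\[
\vol\left(\rect\right)\leq\liminf_{\lambda\to1^-}\vol\left(\lambda\rect\right)\leq\sup_{P\in\mathcal{P}_\Gamma}\vol(P).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:map}}\label{sec:map}

Here $v,e,f$ denote vertices, edges and faces of $P$; by Remark \ref{oss:whitney} they also label the faces $R_v,R_f$ and the vertices $m_e$ of $R$. We use the notation of Lemma \ref{lem:trunc} for $P$, and we put $P^0_v=\{v\}$ when $v$ is real. Since $P$ has no ideal vertices, that lemma shows that $P^0$ is a compact subset of $\h$.

\textbf{Step 1. The representation.}

Let $r_f\in G$ be the reflection in the plane of $f$. If $v$ is hyperideal, let $r_v$ be the reflection in $\Pi_v$. If $v$ is real, let $r_v$ be the point reflection at $v$, that is, the isometry that fixes $v$ with differential $-\mathrm{Id}$. All these involutions reverse orientation; for point reflections this holds because the dimension is odd. Note that $r_f$ fixes $P^0_f$ pointwise and $r_v$ fixes $P^0_v$ pointwise.

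Suppose that $v\in f$. If $v$ is real then $r_f$ fixes $v$, and if $v$ is hyperideal then $r_f$ preserves $\Pi_v$, which is orthogonal to $f$. In both cases $r_fr_vr_f^{-1}=r_v$. So the relations \eqref{eq:relations} hold, and
\[
\rho(s_v)=r_v,\qquad\rho(s_f)=r_f
\]
defines a homomorphism $\rho\colon W\to G$ with $\eps(\rho(\gamma))=\eps(\gamma)$ for all $\gamma\in W$.

\textbf{Step 2. The map on $R$.}

Cut off each vertex $m_e$ of $R$ with a nearby Euclidean plane. This divides $R$ into pairwise disjoint small pyramids $N_e$, with apex $m_e$, and a compact polyhedron $K\subseteq\h$. The faces of $K$ are the polygons $K_v=K\cap R_v$ and $K_f=K\cap R_f$, and the quadrilateral bases $K_e$ of the pyramids. Its vertices are the points $q_{v,e,f}=K_v\cap K_e\cap K_f$, one for each triple $v\in e\subseteq f$. Set
\[
\phi(q_{v,e,f})=p_{v,e}.
\]
Triangulate $K$ without adding vertices, and extend $\phi$ affinely over each simplex, in the coordinates of $\R^3$. Then $\phi(K)\subseteq P^0$. Each face of $K$ is sent into the convex hull of the images of its vertices, so
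\begin{equation}\label{eq:faces}
\phi(K_v)\subseteq P^0_v,\qquad\phi(K_f)\subseteq P^0_f,\qquad\phi(K_e)\subseteq e\cap P^0.
\end{equation}
Extend $\phi$ to $N_e\setminus\{m_e\}$ by making it constant along each segment from $m_e$ to a point of $K_e$ (see Figure \ref{fig:map}). The lateral faces of $N_e$ are unions of such segments. We thus obtain a locally Lipschitz map $\phi\colon R\to P^0$ that satisfies, away from the ideal vertices of $R$,
\begin{equation}\label{eq:faces2}
\phi(R_v)\subseteq P^0_v,\qquad\phi(R_f)\subseteq P^0_f,\qquad\phi(N_e)\subseteq e.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!30] (-0.6,-1)--(0.6,-1)--(1.4,0.6)--(0.8,1.8)--(-0.8,1.8)--(-1.4,0.6)--cycle;
\draw[thick] (0,-2.2)--(2,1.8)--(-2,1.8)--cycle;
\draw (-0.6,-1)--(0.6,-1);
\draw (1.4,0.6)--(0.8,1.8);
\draw (-1.4,0.6)--(-0.8,1.8);
\node at (0,0.45) {$K_f$};
\node[below] at (0,-2.2) {$m_{e_1}$};
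\node[right] at (2,1.8) {$m_{e_2}$};
\node[left] at (-2,1.8) {$m_{e_3}$};
\node[left] at (-1.05,-0.3) {$R_{v_1}$};
\node[right] at (1.05,-0.3) {$R_{v_2}$};
\node[above] at (0,1.8) {$R_{w}$};
\draw[->,thick] (3,0)--(4.2,0) node[midway,above]{$\phi$};
\begin{scope}[xshift=7cm]
\fill[gray!30] (-1.8,-1.7)--(1.8,-1.7)--(0.72,0.58)--(-0.72,0.58)--cycle;
\draw[thick] (-1.8,-1.7)--(1.8,-1.7)--(0.72,0.58)--(-0.72,0.58)--cycle;
\draw[dashed] (0.72,0.58)--(0,2.1)--(-0.72,0.58);
\fill (-1.8,-1.7) circle[radius=2pt] node[below left]{$v_1$};
\fill (1.8,-1.7) circle[radius=2pt] node[below right]{$v_2$};
\node[above] at (0,2.1) {$w$};
\node[above] at (0,0.58) {$\Pi_w$};
\node at (0,-0.6) {$P^0_f$};
\node[below] at (0,-1.7) {$e_1$};
\node[right] at (1.3,-0.5) {$e_2$};
\node[left] at (-1.3,-0.5) {$e_3$};
\end{scope}
\end{tikzpicture}
\caption{The map $\phi$ on $R_f$, for a triangle $f$ with real vertices $v_1,v_2$ and a hyperideal vertex $w$. The side shared with $R_{v_i}$ collapses to $v_i$, the side shared with $R_w$ goes into $\Pi_w$, and the white corner at $m_{e_i}$ goes into $e_i$.}\label{fig:map}
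\end{figure}

\textbf{Step 3. The admissible extension.}

By \eqref{eq:faces2}, $r_v$ fixes $\phi(x)$ whenever $x\in R_v$, and $r_f$ fixes $\phi(x)$ whenever $x\in R_f$. By Theorem \ref{teo:poincare}, it follows that $\rho$ maps the stabilizer of any $x\in R$ into the stabilizer of $\phi(x)$. Hence the formula
\[
\phi(\gamma x)=\rho(\gamma)\phi(x),\qquad \gamma\in W,\ x\in R,
\]
gives a well defined map $\phi\colon\h\to\h$. It is locally Lipschitz because the tiling is locally finite, and it satisfies condition (a) of Definition \ref{dfn:adm}.

To check (b), let $e=[v,w]=f\cap f'$, and let $L_e$ be the geodesic containing $e\cap\h$. The reflections $r_f$ and $r_{f'}$ fix $L_e$ pointwise. The involution $r_v$ preserves $L_e$, since $L_e$ passes through $v$ if $v$ is real and is orthogonal to $\Pi_v$ if $v$ is hyperideal. The same holds for $r_w$.

Place $m_e$ at infinity in the upper half-space model. A small enough horoball $B_e$ centered at $m_e$ meets $R$ in a vertical column over a Euclidean rectangle, and this column is contained in $N_e$. The reflected copies of the rectangle tile the plane, so the images of the column under $\langle s_v,s_w,s_f,s_{f'}\rangle$ cover $B_e$. The column is mapped into $L_e$ by \eqref{eq:faces2}, and so $\phi(B_e)\subseteq L_e$ by equivariance. Thus $\phi$ is admissible.

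\textbf{Step 4. The integral.}

By \eqref{eq:faces}, $\phi$ restricts to a map of pairs $(K,\partial K)\to(P^0,\partial P^0)$. Its degree equals that of the map of spheres $\partial K\to\partial P^0$, which we compute over the interior of one face $P^0_f$. By \eqref{eq:faces} again, $K_f$ is the only face of $K$ whose image can meet this interior.

Let $u_1,\dots,u_k$ be the vertices of $f$ in cyclic order, and let $e_i=[u_i,u_{i+1}]$, with indices modulo $k$. The map $\phi$ is affine on each side of $K_f$, and sends the consecutive vertices of $K_f$ to
\[
p_{u_1,e_1},\ p_{u_2,e_1},\ p_{u_2,e_2},\ p_{u_3,e_2},\ \dots,\ p_{u_k,e_k},\ p_{u_1,e_k}.
\]
These are the vertices of $P^0_f$ in cyclic order, with each real vertex of $f$ repeated. So $\phi(\partial K_f)$ winds once around $P^0_f$, and the degree is $\pm1$.

Finally, $\phi^*\omega$ vanishes on each $N_e$, whose image lies in a line. Therefore
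\[
\int_R\phi^*\omega=\int_K\phi^*\omega=\pm\int_{P^0}\omega=\pm\vol(P).
\]
This proves Proposition \ref{prop:map}, and with it Theorem \ref{maxvol}. \qed

\end{document}
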